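\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\nabgam}{\nabla^{\Gamma}_{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lgsd}{L_{\mathrm{gsd}}}
\newcommand{\Lad}{L_{\mathrm{gsdad}}}
\newcommand{\Lenv}{L_{\mathrm{env}}}
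\newcommand{\Lcoup}{L_{\mathrm{coup}}}
\newcommand{\Gibp}{\mathcal{G}_{\mathrm{ibp}}}

\begin{document}

\title[Uniqueness of the Tagged Particle Process]{Uniqueness of the Tagged Particle Process in Continuum with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fattler and Grothaus constructed the motion of a tagged particle among infinitely many Brownian particles with a singular pair potential $\phi$. Their process belongs to the Friedrichs extension of an explicit operator on cylinder functions. We prove that the explicit operator already determines it. Let $\phi$ satisfy Ruelle's conditions, and let the $L^2(e^{-\phi}dx)$-norms of $\nabla\phi$ on unit cubes be summable. Then, in every dimension and at every activity, the generators of the coupled process, the environment process and the gradient stochastic dynamics are $L^1$-unique on cylinder functions. If moreover $\nabla\phi\in L^4_{\loc}(e^{-\phi}dx)$, they are essentially self-adjoint. The exponent $4$ cannot be lowered. The results cover the Lennard--Jones potential.
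\end{abstract}

\maketitle

\section{Introduction}

Infinitely many Brownian particles in $\R^d$ with an even pair potential $\phi$ are described formally by
\begin{equation}\label{sde}
dx_i(t)=-\sum_{j\ne i}\nabla\phi(x_i(t)-x_j(t))\,dt+\sqrt2\,dB_i(t),\qquad i\in\N_0.
\end{equation}
This gradient stochastic dynamics was constructed by Lang \cite{La77} for $\phi\in C_0^3$, and for singular potentials by Osada \cite{Os96}, Yoshida \cite{Yo96} and Albeverio, Kondratiev and R\"ockner \cite{AKR98b}. To follow one particle, put $\xi=x_0$ and $\gamma=\{x_i-x_0:i\ge1\}$. Then $\gamma$ is the \emph{environment process} and $(\xi,\gamma)$ is the \emph{coupled process}. Write $\nabla_y$ for the gradient in a point $y\in\gamma$, $\nabgam=\sum_{y\in\gamma}\nabla_y$ and $\langle f,\gamma\rangle=\sum_{y\in\gamma}f(y)$. The relevant generators are
\begin{equation}\label{gens}
\begin{aligned}
\Lgsd&=\sum_{y\in\gamma}\Big(\Delta_y-\sum_{y'\in\gamma\setminus y}\nabla\phi(y-y')\cdot\nabla_y\Big),\qquad
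\Lad=\Lgsd-\sum_{y\in\gamma}\nabla\phi(y)\cdot\nabla_y,\\
\Lenv&=\Lad+\big(\nabgam-\langle\nabla\phi,\gamma\rangle\big)\cdot\nabgam,\\
\Lcoup&=\Lad+\big(\nabla_\xi-\nabgam+\langle\nabla\phi,\gamma\rangle\big)\cdot\big(\nabla_\xi-\nabgam\big).
\end{aligned}
\end{equation}

Fattler and Grothaus \cite{FG11} realize $\Lenv$ and $\Lcoup$ as symmetric operators on cylinder functions. Their main theorem gives a conservative diffusion that solves the martingale problem for the Friedrichs extension of $\Lcoup$; another construction is in \cite{Os10}. The uniqueness statements in \cite{FG11} refer to the full domain of the Friedrichs extension. They do not exclude other processes with the same generator on cylinder functions, which might obey a boundary condition at infinity or at the singularities of $\phi$. Conrad, Fattler and Grothaus \cite[Sect.~4]{CFG} proved that the coupled process is unique \emph{once the environment process is given}. They explicitly left open whether the environment process is unique.

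For the untagged system, uniqueness results in the free case are given in \cite{AKR98a,Ro98}. Choi, Park and Yoo \cite{CPY98} proved essential self-adjointness on smooth local functions for three times differentiable potentials with subexponential decay. The upper and lower Dirichlet forms are known to agree for hard balls \cite{Ta97} and for Ruelle potentials of class $C_0^3$ \cite{KOT}. Osada and Tanemura \cite{OT20} proved pathwise uniqueness for \eqref{sde} among labelled solutions satisfying certain side conditions. They treat potentials that are smooth off the origin, among them the Lennard--Jones potential. Operator uniqueness for finite-dimensional systems with singular interactions is proved in \cite{KKR04}. To our knowledge, essential self-adjointness of the operators \eqref{gens} was not known for any singular potential.

Our proof uses only one weak derivative of $\phi$ and no mixing property. Suppose that $L^*h=2h$. We reveal a finite random set of particles, which grows with a parameter $t$, and let $M_t$ be the conditional expectation of $h$ given this set. Then $M_t$ satisfies a finite-dimensional equation, with errors caused by the hidden particles. The rule for revealing particles is designed so that these errors are bounded by the jumps of the martingale $M$. The jumps are small as soon as $M_1$ is close to $h$, and this forces $h=0$.

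Several ingredients have precedents. Gu \cite{Gu20} smooths conditional expectations on Poisson space by averaging along a spatial martingale. Lacker \cite{La23} bounds the error in one marginal by the increment to the next, and Lacker, Yeung and Zhou \cite{LYZ} organize such bounds by a percolation process. Our exploration is a threshold model of the kind studied in \cite{KKT03}, and Lemma \ref{russo} is a form of Russo's formula. Lemma \ref{ruelle} follows Ruelle's induction \cite{Ru70}. Lemma \ref{reg} localizes the method of Liskevich and Semenov \cite{LS92} by an Agmon estimate.

Our results are the following.
\begin{itemize}
\item All four operators \eqref{gens} are $L^1$-unique, hence Markov unique, on cylinder functions, see Theorem \ref{main}(i).
\item They are essentially self-adjoint if $\nabla\phi\in L^4_{\loc}(e^{-\phi}dx)$, see Theorem \ref{main}(ii).
\item The martingale problems on cylinder functions determine the environment process and the coupled process among all processes with bounded marginal densities, Markovian or not, see Corollary \ref{mp}. This answers the question of \cite{CFG} for our class of potentials.
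\item The exponent $4$ is optimal in every dimension, see Proposition \ref{sharp}.
\end{itemize}
The activity is arbitrary. Besides the conditions (SS), (I) and (LR) of \cite{FG11} we assume (SL$^2$) below. It replaces their conditions (LS) and $\nabla\phi\in L^1\cap L^q(e^{-\phi}dx)$, $q>d$. Locally it asks only for square integrability. At infinity it is somewhat stronger than $\nabla\phi\in L^1\cap L^2(e^{-\phi}dx)$, see Remark \ref{remSL}. We do not know whether the latter condition suffices.

\section{Configuration spaces and Gibbs measures}

\subsection{Conditions on the interactions}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, and put $f^\gamma=\prod_{y\in\gamma}f(y)$. Let $\|\cdot\|$ be the maximum norm, $Q_r=r+[-\frac12,\frac12)^d$ for $r\in\Z^d$, and $n_r(\gamma)=|\gamma\cap Q_r|$. The potential $\phi$ is even, measurable and finite off the origin. For finite $Y$ put
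\[
E(Y)=\sum_{\{x,y\}\subset Y}\phi(x-y),\qquad W(Y|\gamma)=\sum_{x\in Y,\,y\in\gamma}\phi(x-y).
\]
The first four of the following conditions are assumed throughout.
\begin{description}
\item[(SS)] There are $A>0$ and $B\ge0$ with $E(Y)\ge\sum_r(An_r(Y)^2-Bn_r(Y))$ for all finite $Y$.
\item[(I)] $\int|e^{-\phi}-1|\,dx<\infty$.
\item[(LR)] There is a decreasing $a:\N_0\to(0,\infty)$ with $\sum_ra(\|r\|)<\infty$ and $\phi^-(x-y)\le a(\|r-s\|)$ for $x\in Q_r$, $y\in Q_s$.
\item[(SL$^2$)] $e^{-\phi}$ is weakly differentiable, and $\nabla\phi:=-e^{\phi}\nabla e^{-\phi}$ satisfies
$\sum_r\|\nabla\phi\|_{L^2(Q_r,e^{-\phi}dx)}<\infty$.
\item[(L$^4$)] $\nabla\phi\in L^4_{\loc}(e^{-\phi}dx)$.
\end{description}

\begin{remark}\label{remSL}
Since $e^{-\phi}$ is bounded, (SL$^2$) implies $\nabla\phi\in L^1\cap L^2(e^{-\phi}dx)$. The converse holds if, outside some ball, $|\nabla\phi|$ has an integrable, radially decreasing majorant. Thus decay of order $|x|^{-d-\delta}$ is enough, while the criterion for (LS) quoted in \cite{FG11} requires $|x|^{-d-1-\delta}$. The $(6,12)$-Lennard--Jones potential satisfies all five conditions for $d\le5$.
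\end{remark}

For a sufficiently large constant $C$ we define
\[
J(y)=C\sum_r\big(a(\|r\|)+\|\nabla\phi\|_{L^2(Q_r,e^{-\phi}dx)}\big)\exp\big(-\sqrt{1+|y-r|^2}\big).
\]
This function is smooth, positive and integrable, and it vanishes at infinity. It satisfies $|\nabla J|\le J$ and $|\nabla^2J|\le CJ$. Whenever $\|x-c\|\le1$,
\begin{equation}\label{J}
\phi^-(y-x)\le J(y-c),\qquad\int\frac{|\nabla\phi(y-x)|^2}{J(y-c)}\,e^{-\phi(y-x)}\,dy\le C.
\end{equation}

\subsection{Gibbs measures and a local Ruelle bound}

Let $\zz\ge0$ be a bounded measurable function. We write $\nu(F)=\int F\,d\nu$. By $\GG(\zz)$ we denote the set of probability measures $\nu$ on $\Gamma$ with $\sup_r\nu(n_r^2)<\infty$ and
\begin{equation}\label{gnz}
\int\sum_{y\in\gamma}F(y,\gamma\setminus y)\,\nu(d\gamma)=\iint F(y,\gamma)\,\zz(y)e^{-W(y|\gamma)}\,dy\,\nu(d\gamma),\qquad F\ge0.
\end{equation}
By \cite{NZ79,Ru70}, \eqref{gnz} is equivalent to the DLR equations, and to the equations
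\begin{equation}\label{ruelleeq}
\nu(F)=\int_{\{\gamma\cap\Lambda=\varnothing\}}\sum_{j\ge0}\frac1{j!}\int_{\Lambda^j}F(\gamma\cup Y)\,e^{-E(Y)-W(Y|\gamma)}\zz^Y\,dY\,\nu(d\gamma)
\end{equation}
for all bounded $\Lambda$. The correlation functions of $\nu$ are $\zz^Y\bar\rho(Y)$, where $\bar\rho(Y)=\nu(e^{-E(Y)-W(Y|\cdot)})$.

For $y\in Q_o$ and $l\in\N_0$ let $\Lambda_l(y)=\bigcup_{\|r-o\|\le l}Q_r$. Put $f^*(y)=\sup_l|\Lambda_l(y)|^{-1}\int_{\Lambda_l(y)}f\,dx$.

\begin{lemma}\label{ruelle}
There is an increasing function $\Xi\ge1$, depending only on $\phi$, such that
$\bar\rho(Y)\le\prod_{y\in Y}\Xi(\zz^*(y))$ for all $\nu\in\GG(\zz)$ and all finite $Y$.
\end{lemma}

\begin{proof}
Fix $y\in Y\cap Q_o$. Write $\Lambda_l=\Lambda_l(y)$, $\omega=Y\cup\gamma$, $n_r=n_r(\omega)$ and
$H_l=E(\omega\cap\Lambda_l)+W(\omega\cap\Lambda_l\,|\,\omega\setminus\Lambda_l)$.
We claim that there are constants $C_K\ge0$, increasing in $K>0$ and otherwise depending only on $\phi$, such that for $\nu$-a.e.\ $\gamma$
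\begin{equation}\label{claim}
H_l\ge K|\Lambda_l|-C_K\quad\text{for some }l.
\end{equation}
We may assume $H_l\le K|\Lambda_l|$ for all $l$. Then (SS) and (LR) give
\[
A\sum_{r\in\Lambda_l}n_r^2\le\Big(2K+\frac{B^2}{A}\Big)|\Lambda_l|+\sum_{r\in\Lambda_l,\,s\notin\Lambda_l}a(\|r-s\|)(n_r^2+n_s^2).
\]
Average over $2^j\le l<2^{j+1}$. At most $\|r-s\|$ of these cubes separate $r$ from $s$. For $T_j=|\Lambda_{2^j}|^{-1}\sum_{r\in\Lambda_{2^j}}n_r^2$ we obtain $T_j\le C(K+1)+\sum_{i\ge j+2}\kappa_{ji}T_i$, where
\[
\kappa_{j,j+2}=C\sum_ra(\|r\|)\min(1,2^{-j}\|r\|),\qquad\kappa_{ji}=C2^{id}a(2^{i-2})\quad(i>j+2).
\]
By (LR) there is $j_0$ with $\sum_i\kappa_{ji}\le\frac12$ for $j\ge j_0$. For such $j$, iteration gives $T_j\le2C(K+1)+(\kappa^kT)_j$ for all $k$. The last term tends to zero almost surely, because its mean is at most $2^{-k}\sup_i\nu(T_i)$. So $n_o$ and $\sum_sa(\|s-o\|)n_s$ are bounded in terms of $K$. This bounds $H_0$ from below and proves \eqref{claim}.

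Take $K=\zz^*(y)+1$. For each $l$, apply \eqref{ruelleeq} with $\Lambda=\Lambda_l$ to $e^{-E(Y)-W(Y|\cdot)}1_{\{H_l\ge K|\Lambda_l|-C_K\}}$. The energies that involve a point of $\Lambda_l$ add up to $H_l$. Therefore
\[
\bar\rho(Y)\le\sum_l\exp\Big(C_K-K|\Lambda_l|+\int_{\Lambda_l}\zz\,dx\Big)\bar\rho(Y\setminus\Lambda_l)\le\Big(e^{C_K}\sum_le^{-|\Lambda_l|}\Big)\max_{Y'\subset Y\setminus y}\bar\rho(Y').
\]
Induction on $|Y|$ finishes the proof.
\end{proof}

Thus $\GG(\zz)$ is the set of grand canonical Gibbs measures with a Ruelle bound, as in \cite{FG11}. Expanding $e^{\langle g,\gamma\rangle}=\sum_{Y\subset\gamma}(e^g-1)^Y$ and then using \eqref{J}, we get
\begin{equation}\label{mom}
\nu(e^{\langle g,\cdot\rangle})\le\exp\Big(C\int(e^g-1)\,dx\Big)\quad(g\ge0),\qquad\bar\rho(Y)\le C_{|Y|}\,e^{-E(Y)}.
\end{equation}
The constants depend on $\nu$ only through $\sup\zz$. Moreover, for $\nu$-a.e.\ $\gamma$,
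\begin{equation}\label{weak}
\nabla_xe^{-W(x|\gamma)}=-\sum_{y\in\gamma}\nabla\phi(x-y)\,e^{-W(x|\gamma)}
\end{equation}
in the weak sense. For finite $\gamma$ this is the product rule. It passes to the limit because $\sum_y\phi^-(\cdot-y)$ is locally bounded and $\sum_y|\nabla e^{-\phi}|(\cdot-y)$ is locally integrable.

\subsection{Cylinder functions and generators}

Let $\FC$ be the set of functions $g(\langle f_1,\cdot\rangle,\dots,\langle f_k,\cdot\rangle)$ with $g\in C_b^\infty(\R^k)$ and $f_i\in C_0^\infty(\R^d)$. Let $\DD=C_0^\infty(\R^d)\otimes\FC$. Fix $0<z<\infty$. As in \cite{FG11,CK,CFG}, $\Gibp$ is the set of $\mu\in\GG(ze^{-\phi})$ with
\begin{equation}\label{ibp}
\int\nabgam F\,d\mu=\int F\,\langle\nabla\phi,\cdot\rangle\,d\mu,\qquad F\in\FC.
\end{equation}

This set is not empty, cf.\ \cite{CK}. Indeed, there is a translation invariant $\nu\in\GG(z)$ by \cite[Theo.~5.8]{Ru70}. It satisfies $\int F(\gamma+x)e^{-W(0|\gamma)}d\nu=\int F(\gamma)e^{-W(x|\gamma)}d\nu$. By \eqref{weak}, the gradient in $x$ is the continuous function $\int F(\gamma+x)\langle\nabla\phi,\gamma\rangle e^{-W(0|\gamma)}d\nu$. So the normalization of $e^{-W(0|\cdot)}\nu$ belongs to $\Gibp$.

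Let $\mu\in\Gibp$ and $\hat\mu=d\xi\otimes\mu$. By \eqref{gnz} and \eqref{mom}--\eqref{ibp}, the operators $(\Lenv,\FC)$ and $(\Lcoup,\DD)$ are symmetric and nonpositive in $L^2(\mu)$ and $L^2(\hat\mu)$. Their forms are the gradient forms of \cite{FG11}. By the chain rule, their Friedrichs extensions generate sub-Markovian semigroups.

We mostly use the absolute coordinates $x_0=\xi$, $\omega=\gamma+\xi$. Then $\hat\mu=dx_0\,\mu_{x_0}(d\omega)$ with $\mu_{x_0}\in\GG(ze^{-\phi(\cdot-x_0)})$, and
\[
L:=\Lcoup=\sum_{x\in\{x_0\}\cup\omega}(\Delta_x+b_x\cdot\nabla_x),\qquad b_x=-\sum_{y\in(\{x_0\}\cup\omega)\setminus x}\nabla\phi(x-y).
\]
We write $\x=(x_0,\dots,x_n)$ and $b_i=b_{x_i}$. The symbol $\sum^{\ne}$ denotes summation over distinct $x_1,\dots,x_n\in\omega$.

\begin{lemma}\label{test}
Let $p\in C^2(\R^d)$ satisfy $|p|+|\nabla p|+|\nabla^2p|\le CJ$, and let $v\in C_0^\infty(\R^{d(n+1)})$. Put $F=\sum^{\ne}v(\x)(1-p)^{\omega\setminus\x}$. There are $F_k\in\DD$, vanishing for $x_0$ outside a fixed compact set, such that $F_k\to F$, $\nabla_{x_0}F_k\to\nabla_{x_0}F$ and $LF_k\to LF$ in $L^2(\hat\mu)$.
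\end{lemma}

\begin{proof}
For every $c>0$, the normalization of $e^{2c\langle J,\cdot\rangle}\mu$ is a Gibbs measure with bounded activity. By \eqref{mom},
\[
e^{c\langle J,\gamma\rangle}\Big(1+\langle|\nabla\phi|,\gamma\rangle+\sum_{y\ne y'\in\gamma}J(y)|\nabla\phi(y-y')|\Big)\in L^2(\mu).
\]
Multiples of these functions dominate each of the following three approximations, together with their images under $\nabla_{x_0}$ and $L$. First, by truncating the outer function, we obtain $f_0(\xi)$ times any polynomial in the $\langle f_i,\gamma\rangle$. Second, by approximating $f$ in $C^2$ by sums of tensor products, we obtain the sum of $f(\xi,y_1,\dots,y_j)$ over distinct points of $\gamma$, for any $f\in C_0^2$. This class of functions has the same description in absolute coordinates. Third, we cut off $p$ at infinity and expand $(1-p)^{\omega\setminus\x}=\sum_{Y\subset\omega\setminus\x}(-p)^Y$.
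\end{proof}

\section{Conditional expectations and their gradients}\label{seccond}

We begin in finite dimensions. Let $\rho\in W^{1,1}_{\loc}(\R^N)$ be bounded and a.e.\ positive, with $\beta=\nabla\rho/\rho\in L^2_{\loc}(\rho)$. Put $\A=\Delta+\beta\cdot\nabla$. Let $H^1(\rho)$ be the domain of the closure of the form $\int|\nabla v|^2\rho\,dx$ on $C_0^\infty$. We write $m\in H^1_{\loc}(\rho)$ if $\chi m\in H^1(\rho)$ for all $\chi\in C_0^\infty$.

\begin{lemma}\label{reg}
Let $m,g,|R|\in L^2_{\loc}(\rho)$ and
\begin{equation}\label{veryweak}
\int m\,\A v\,\rho\,dx=\int(gv+R\cdot\nabla v)\rho\,dx,\qquad v\in C_0^\infty.
\end{equation}
If $m$ is bounded, or if $\beta\in L^4_{\loc}(\rho)$, then $m\in H^1_{\loc}(\rho)$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty$. Suppose first that $m$ is bounded. We have $\rho\in H^1_{\loc}(dx)$. By \eqref{veryweak}, $\Delta(m\rho)\in H^{-1}_{\loc}(dx)$, so $m\rho\in H^1_{\loc}(dx)$. For $m_\delta=m\rho/(\rho+\delta)$, equation \eqref{veryweak} becomes
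\[
\int\big((\rho+\delta)\nabla m_\delta+(m_\delta-m)\nabla\rho\big)\cdot\nabla v\,dx=-\int(gv+R\cdot\nabla v)\rho\,dx.
\]
The choice $v=\chi^2m_\delta$ shows that $\chi m_\delta$ is bounded in $H^1(\rho)$ as $\delta\downarrow0$. Hence $\chi m\in H^1(\rho)$.

Now let $\beta\in L^4_{\loc}(\rho)$. Let $O=\{|x|<r\}$ contain the support of $\chi$. Norms $\|\cdot\|_s$ refer to $L^s(O,\rho)$. For $v\in C_0^\infty(O)$, integration by parts gives
\[
\int|\nabla v|^4\rho=-\int v\big(|\nabla v|^2\A v+2\nabla^2v(\nabla v,\nabla v)\big)\rho,\qquad
\int|\nabla^2v|^2\rho=\int\big(\Delta v\,\A v-\nabla^2v(\beta,\nabla v)\big)\rho.
\]
Together these identities yield
\begin{equation}\label{LS}
\|\nabla v\|_4^2\le C\|v\|_\infty\big(\|\A v\|_2+\|\beta\|_4\|\nabla v\|_4\big).
\end{equation}
Put $\delta=(r^2-|x|^2)/2r$ and $\delta_k=\delta+1/k$. Choose $\beta_k\in C_0^\infty$ with $\|\beta-\beta_k\|_4\le k^{-3}$. Given $\psi\in C_0^\infty$, let $u_k\in C^\infty(\overline O)$ solve
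\[
9\delta_k^{-2}u_k-\Delta u_k-\beta_k\cdot\nabla u_k=\chi\psi,\qquad u_k|_{\partial O}=0.
\]
By the maximum principle, $\sup_k\|u_k\|_\infty<\infty$. Let $I_k^2=\int_O(\delta_k^{-4}|\nabla u_k|^2+\delta_k^{-6}u_k^2)\rho$, and let $\|\psi\|_*$ be the norm dual to that of $H^1(\rho)$. Multiply the equation by $\delta_k^{-4}u_k\rho$ and integrate. We have $|\nabla\delta|\le1$ and
$4\delta_k^{-5}|u_k||\nabla u_k|\le\frac12\delta_k^{-4}|\nabla u_k|^2+8\delta_k^{-6}u_k^2$. Hence
\[
\tfrac12I_k^2\le\big(C\|\psi\|_*+k^2\|u_k\|_\infty\|\beta-\beta_k\|_2\big)I_k.
\]
So $\limsup I_k\le C\|\psi\|_*$, with $C$ independent of $\psi$.

Let $\chi_k$ be a fixed smooth function of $k\delta$, equal to $0$ for $k\delta\le1$ and to $1$ for $k\delta\ge2$. For $v_k=\chi_ku_k$ and large $k$,
\[
\A v_k=9\delta_k^{-2}v_k-\chi\psi+\chi_k(\beta-\beta_k)\cdot\nabla u_k+2\nabla\chi_k\cdot\nabla u_k+u_k\A\chi_k.
\]
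On $\{k\delta\le2\}$, the $L^2$-norms of $\nabla u_k$ and $u_k$ are $O(k^{-2})$ and $O(k^{-3})$. So the $L^4$-norm of $u_k$ there is $O(k^{-3/2})$, and the last two terms tend to zero in $L^2$. The term before them has norm at most $k^{-3}(\|\nabla v_k\|_4+O(k))$. By \eqref{LS}, $\|\nabla v_k\|_4$ is therefore bounded, and this term tends to zero too. Inserting $v_k$ in \eqref{veryweak} gives
\[
\Big|\int\chi m\psi\rho\,dx\Big|\le C\limsup_k\big(\|\delta_k^{-2}v_k\|_2+\|\nabla v_k\|_2\big)\le C\limsup_kI_k\le C\|\psi\|_*.
\]
As $\psi$ was arbitrary, $\chi m\in H^1(\rho)$.
\end{proof}

Until the end of Section \ref{secenergy} we fix $\mu\in\Gibp$. Let $\varpi(x_0)$ be the probability density proportional to $\exp(-\sqrt{1+|x_0|^2})$. We also fix a function $h$ with
\begin{equation}\label{h}
h\in L^2(\varpi\hat\mu),\qquad\int h\,(2-L)F\,d\hat\mu=0\quad\text{for all }F\in\DD,
\end{equation}
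and we assume that \emph{$h$ is bounded or} (L$^4$) \emph{holds}. Our aim is to show that $h=0$.

A \emph{profile} $u$ is a finite linear combination, with positive coefficients, of translates of $J$. To it we associate
\[
q=(1-u)_+^4,\qquad p=1-q.
\]
Below, $p(y)$ will be the probability that a particle at $y$ is revealed. For $\x$ with distinct entries, define a number $\rho(\x)$ and a probability measure $\nu_\x$ by
\[
\rho(\x)\,\nu_\x(d\gamma)=z^n\exp\big(-E(\x)-W(\{x_1,\dots,x_n\}|\gamma)\big)\,q^\gamma\,\mu_{x_0}(d\gamma).
\]
We add an index $u$ when needed. By (I), \eqref{ruelleeq} and \eqref{mom}, $0<\rho(\x)\le C_ne^{-E(\x)}$. The density of $\nu_\x$ is in $L^2(\mu_{x_0})$, so $\sup_r\nu_\x(n_r^2)<\infty$. From \eqref{gnz} we get $\nu_\x\in\GG(zqe^{-W(\cdot|\x)})$. With $\lambda(y)=\rho(\x,y)/\rho(\x)$ we also get
\begin{align}
\int{\sum}^{\ne}F(\x,\omega\setminus\x)\,q^{\omega\setminus\x}\,d\hat\mu&=\int\nu_\x(F(\x,\cdot))\,\rho(\x)\,d\x,\label{camp}\\
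\nu_\x\Big(\sum_{y\in\gamma}F(y,\gamma\setminus y)\Big)&=\int\nu_{(\x,y)}(F(y,\cdot))\,q(y)\lambda(y)\,dy.\label{palm}
\end{align}
Under $\nu_\x$, functions of $(x_0,\omega)$ are evaluated at $\omega=\{x_1,\dots,x_n\}\cup\gamma$. Put
\[
\Theta=\sum_{y\in\gamma}\frac{\Delta q(y)+b_y\cdot\nabla q(y)}{q(y)},\qquad m=\nu_\x(h),\qquad f=\nu_\x(h\Theta),
\]
\[
R_i=\nu_\x\Big((h-m)\sum_{y\in\gamma}\nabla\phi(x_i-y)\Big),\qquad0\le i\le n.
\]

Let $\eps\in(0,1)$ be a constant, to be fixed in Lemma \ref{growth} in terms of $\phi$ and $z$. We say that $u$ \emph{screens} $\x$ if
\[
\sum_{i=0}^n\phi^-(y-x_i)\le u(y)/\eps+2\sup\phi^-\qquad\text{for all }y.
\]
Put $Z_0=z\exp(2\sup\phi^-)$. Unless stated otherwise, constants $C$ now depend only on $\phi$, $z$ and $\eps$.

\begin{lemma}\label{screen}
If $u$ screens $\x$, then for $0\le i\le n$ we have $\lambda\le Ce^{-\phi(\cdot-x_i)}$ on $\{u<1\}$, and
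\[
|R_i|^2\le C\,\nu_\x((h-m)^2),\qquad|f|\le C\Big(1+n+\int u\,dx\Big)\nu_\x(h^2)^{1/2}.
\]
For arbitrary $\x$ the same bounds hold with constants depending also on $n$.
\end{lemma}

\begin{proof}
On $\{u<1\}=\{q>0\}$ we have $ze^{-W(y|\x)}\le Z_0e^{1/\eps}\exp(-\sum_i\phi^+(y-x_i))$. Without screening the same holds with a constant depending on $n$. So \eqref{mom} applies to $\nu_\x$ with the asserted uniformity. It gives the bound on $\lambda(y)=ze^{-W(y|\x)}\bar\rho(\{y\})$. It also bounds the correlation functions of $\nu_\x$ by
\[
C_{|Y|}\,e^{-E(Y)}\prod_{y\in Y}q(y)e^{-\phi(y-x_i)}.
\]
Since $\nabla\phi\in L^1\cap L^2(e^{-\phi}dx)$, the sum $\sum_y|\nabla\phi(x_i-y)|$ has norm at most $C$ in $L^2(\nu_\x)$. This bounds $R_i$.

Next, $(|\nabla q|+|\Delta q|)/q\le Ck$ on $\{u<1\}$, where $k=uq^{-1/2}$. On this set $kq$ and $k^2q$ are at most $u$. Expand the squares of
\[
\sum_yk(y),\qquad\sum_{y\ne y'}k(y)|\nabla\phi(y-y')|,\qquad\sum_yk(y)|\nabla\phi(y-x_i)|
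\]
according to which points coincide. The $L^2(\nu_\x)$-norms of the first two sums are then seen to be at most $C(1+\int u)$, and that of the third at most $C$. This bounds $\Theta$, and hence $f$.
\end{proof}

\begin{proposition}\label{eq}
For every profile and every $n$ we have $m\in H^1_{\loc}(\rho)$. The vector field $G=\nabla m+R$ satisfies
\begin{gather}
\rho\,G_i=\nabla_i(m\rho)-\nu_\x(hb_i)\rho,\label{G}\\
\int(2mv+G\cdot\nabla v-fv)\rho\,d\x=0\label{weakeq}
\end{gather}
for $0\le i\le n$ and all compactly supported $v\in H^1(\rho)$. For a.e.\ $\x$ with $\int p(y)|G_{n+1}(\x,y)|\lambda(y)\,dy<\infty$,
\begin{equation}\label{f}
f(\x)=\int\nabla p(y)\cdot G_{n+1}(\x,y)\lambda(y)\,dy.
\end{equation}
\end{proposition}

Formally, $G_i=\nu_\x(\nabla_{x_i}h)$. We do not assume that $h$ has a gradient.

\begin{proof}
First, $\nabla_i\rho=\nu_\x(b_i)\rho$. For $i\ge1$ this follows from \eqref{weak}. For $i=0$, \eqref{ibp} gives $\int(\nabla_{x_0}F+b_{x_0}F)\,d\hat\mu=0$ on $\DD$; extend this by Lemma \ref{test} and use \eqref{camp}. Thus $\beta=\nabla\rho/\rho$ satisfies $|\beta_i|\le C_n+\sum_{j\ne i}|\nabla\phi(x_i-x_j)|$. So $\beta\in L^2_{\loc}(\rho)$, and $\beta\in L^4_{\loc}(\rho)$ under (L$^4$).

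The sum of $p^Yq^{\omega\setminus Y}$ over finite $Y\subset\omega$ is at most one. Hence \eqref{camp} gives
\begin{equation}\label{locint}
\int\varpi(x_0)p(x_1)\cdots p(x_n)\,\nu_\x(h^2)\rho\,d\x<\infty.
\end{equation}
By Lemma \ref{screen}, $m,f,|R|\in L^2_{\loc}(\rho)$. Insert the function $F$ of Lemma \ref{test} in \eqref{h}. Since $\nu_\x(hb_i)=m\beta_i-R_i$, the result is \eqref{veryweak} with $g=2m-f$. Lemma \ref{reg} gives $m\in H^1_{\loc}(\rho)$, and \eqref{G} and \eqref{weakeq} follow.

Finally, by \eqref{palm},
\[
f(\x)\rho(\x)=-\int\big(\Delta p(y)\,m(\x,y)+\nabla p(y)\cdot\nu_{(\x,y)}(hb_{n+1})\big)\rho(\x,y)\,dy.
\]
By \eqref{locint} for $n+1$ and the Cauchy--Schwarz inequality, $\int p\,\nu_{(\x,y)}(|h|(1+|b_{n+1}|))\lambda\,dy<\infty$ for a.e.\ $\x$. So we may cut off $p$ at infinity, integrate by parts using \eqref{G}, and remove the cutoff. This gives \eqref{f}.
\end{proof}

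\section{An exploration of the configuration}

\subsection{Construction}

Fix $0\le\theta\in C_0^\infty((-1,1)^d)$ with $\sum_{c\in\Z^d}\theta(\cdot-c)=1$. Like every nonnegative test function, it satisfies $|\nabla\theta|^2\le C\theta$. A \emph{label} is a pair $\ell=(c,k)\in\Z^d\times\N_0$. Put
\[
J_\ell=\sum_{r\in\Z^d,\ \|r-c\|\le k}J(\cdot-r),\qquad|\ell|=(2k+1)^d.
\]
Each particle $y$ receives the following independent marks:
\begin{itemize}
\item a threshold $\tau_y\in(0,1)$ with $\mathbb P(\tau_y>s)=(1-s)^4$;
\item centres $c_{y,0},c_{y,1},\dots\in\Z^d$, each equal to $c$ with probability $\theta(y-c)$;
\item a Yule process $k_y(t)$, which starts at $0$ and jumps from $k$ to $k+1$ at rate $k+1$.
\end{itemize}
Its label at time $t\in[1,2]$ is $\ell_y(t)=(c_{y,k_y(t)},k_y(t))$. Any two of its centres are at distance at most one, so $J_{\ell_y(t)}$ increases with $t$. The law $\pi_t(k)=e^{-t}(1-e^{-t})^k$ of $k_y(t)$ satisfies $\pi_t(k)\le2\pi_t(k+1)$.

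To \emph{explore a marked configuration $\gamma$ from a profile $u'$ at time $t$} means to take the smallest $Y\subset\gamma$ that contains every $y\in\gamma$ with
\[
\tau_y\le u''(y),\qquad\text{where }u''=u'+t\eps\sum_{y'\in Y}J_{\ell_{y'}(t)}.
\]
Let $\mathbb P_{u,\x}$ be the law of a marked configuration with positions distributed according to $\nu_{u,\x}$ and each threshold conditioned on $\tau_y>u(y)$. In the next lemma we also allow $u=0$, $n=0$, in which case $\nu_{u,\x}=\mu_{x_0}$.

\begin{lemma}\label{growth}
One can choose $\eps=\eps(\phi,z)$ so that the following holds. If $u$ screens $\x$ and $Y$ is obtained by exploring from $u'\ge u$, then
\[
\EE_{u,\x}\sum_{y\in Y}|\ell_y(t)|\le C\int u'\,dx.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $t=2$. On $\{u<1\}$ we have $ze^{-W(\cdot|\x)}\le Z_0(1+e^{1/\eps}u)$. Let $D=\{\max(u,u^*)>e^{-1/\eps}\}$. The Hardy--Littlewood maximal inequality gives $|D|\le C\int u$. By Lemma \ref{ruelle}, the correlation function of $\nu_{u,\x}$ at a finite set $Y'$ is at most
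\begin{equation}\label{twoconst}
q^{Y'}\,C_1^{|Y'\cap D|}\,C_0^{|Y'\setminus D|},\qquad C_0=2Z_0\,\Xi(2Z_0).
\end{equation}
Here $C_1$ depends on $\eps$, but $C_0$ does not. Let $\bar\ell=\EE|\ell_y(2)|$, and fix $\eps$ with $8\eps C_0\bar\ell\int J\le\frac12$.

Carry out the exploration with a queue. First raise the profile from $u$ to $u'$. Then treat the revealed particles in order of discovery, breaking ties lexicographically. Treating $y$ means adding $j_y=2\eps J_{\ell_y(2)}$ to the profile. The particles whose thresholds are reached in this step are the children of $y$. Those of the first step are the children of a root, for which we put $j=u'$. Almost surely each step reveals finitely many particles.

Given positions and labels, the probability that $y_i$ is a child of $y_{i-1}$ for $i=1,\dots,k$ is at most
\begin{equation}\label{path}
\prod_{i=1}^k\frac{4j_{y_{i-1}}(y_i)}{q(y_i)}.
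\end{equation}
Indeed, on this event the procedure agrees with the procedure run without $y_k$ until $y_{k-1}$ is treated. So the first $k-1$ relations hold for the latter procedure, and $\tau_{y_k}$ lies in an interval of length at most $j_{y_{k-1}}(y_k)$ determined by it. The density of $\tau_{y_k}$ is at most $4/q(y_k)$, so \eqref{path} follows by induction.

Every revealed particle outside $D$ is the end of such a chain with $y_1,\dots,y_k\notin D$, where $y_0$ is the root or lies in $D$. Multiply \eqref{path} by \eqref{twoconst} and integrate over $y_k,\dots,y_0$ in this order. The expected sum of $|\ell_y(2)|$ over the revealed particles is at most
\[
\bar\ell C_1|D|+\Big(\int u'+2\eps\bar\ell C_1|D|\int J\Big)\,4C_0\bar\ell\sum_{k\ge1}\Big(8\eps C_0\bar\ell\int J\Big)^{k-1}\le C\int u'.
\]
In particular the procedure stops almost surely, and its result is $Y$.
\end{proof}

Under $\mathbb P$, let $(x_0,\omega)$ have law $\varpi\hat\mu$, and mark the points of $\omega$. Fix $\alpha\ge1$. Constants $C$ will not depend on $\alpha$ or $t$. Let $\eta_t$ be obtained by exploring $\omega$ from $t\eps\alpha J$ at time $t$. It increases with $t$, and it is finite by Lemma \ref{growth}. The \emph{state} $S_t$ consists of $x_0$ and the points of $\eta_t$ with their labels at time $t$. It is right continuous, with finitely many jumps in $[1,2]$.

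For a state $S$ with points $\x$ and labels $\ell_i=(c_i,k_i)$, $1\le i\le n$, put
\[
u_{t,S}=t\eps\Big(\alpha J+\sum_{i=1}^nJ_{\ell_i}\Big),\qquad|S|=\alpha+\sum_{i=1}^n|\ell_i|.
\]
By \eqref{J}, $u_{t,S}$ screens $\x$, and also $(\x,y)$ for any further point $y$. We write $m_t(S)$, $G_x(S)$, $p_{t,S}$, and so on, for the objects of Section \ref{seccond} with this profile. The index $t$ is often omitted.

Let $\sigma(S)$ be the probability, over the thresholds, that exploring the labelled set $\{x_1,\dots,x_n\}$ alone reveals all of it. The event $\{S_t=S\}$ occurs exactly when the $x_i$ have the given labels, exploring them alone reveals all of them, and $\tau_y>u_{t,S}(y)$ for all other $y\in\omega$. So \eqref{camp} gives
\begin{equation}\label{law}
\begin{gathered}
\EE F(S_t,\omega\setminus\eta_t)=\sum_n\frac1{n!}\sum_{\ell_1,\dots,\ell_n}\int\nu_\x(F(S,\cdot))\,w\rho\,d\x,\\
w=\varpi(x_0)\sigma(S)\prod_{i=1}^n\theta(x_i-c_i)\pi_t(k_i).
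\end{gathered}
\end{equation}
Let $\FF_t$ be generated by $x_0$, $\eta_t$, and the thresholds and label histories up to time $t$ of the points of $\eta_t$. This is a filtration. The same argument shows that, given $\FF_t$, the hidden marked configuration has law $\mathbb P_{u,\x}$ with $u=u_{t,S_t}$. Hence
\[
M_t:=m_t(S_t)=\EE[h\,|\,\FF_t]
\]
is a martingale.

\begin{lemma}\label{tower}
Fix profiles $u'\ge u$ and an open set of $\x$ screened by $u$. Explore from $u'$ under $\mathbb P_{u,\x}$, with result $Y$ and final profile $u''$. Then $m_u(\x)=\EE_{u,\x}m_{u''}(\x,Y)$ a.e.\ on this set. If $\rho_u\,\EE_{u,\x}|G_{u'',i}(\x,Y)|$ is locally integrable there, then also $G_{u,i}(\x)=\EE_{u,\x}G_{u'',i}(\x,Y)$ a.e.
\end{lemma}

\begin{proof}
As in \eqref{law},
\[
\rho_u(\x)\,\EE_{u,\x}F=\sum_j\frac1{j!}\sum_{\ell_1,\dots,\ell_j}\int\nu_{u'',(\x,Y)}(F)\,w'\,\rho_{u''}(\x,Y)\,dY.
\]
Here $u''$ and $w'\ge0$ are determined by $Y$ and its labels, and do not depend on $\x$. The choice $F=h$ gives the first assertion. For a test vector field $V(\x)$, take $F=h(\operatorname{div}_iV+b_i\cdot V)$ and integrate over $\x$. Applying \eqref{G} on both sides gives the second.
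\end{proof}

\subsection{Changing one particle}

Fix $t$, and write $S=S_t$, $\eta=\eta_t$. For $x\in\omega$ let $S^{-x}$ be the state obtained when $x$ is deleted from $\omega$. Then $x\in\eta$ if and only if $\tau_x\le u_{t,S^{-x}}(x)$. This event does not involve the label of $x$. For $x\in\eta$ with label $(c,k)$, let $S^{+x}$ be the state obtained when this label is replaced by the next one, $(c_{x,k+1},k+1)$. Put
\[
s_x=\nabla\log\theta(x-c),\qquad e_x=\nabla\log p_{t,S^{-x}}(x),\qquad\delta_x=\partial_t\log p_{t,S^{-x}}(x),
\]
where $\partial_t$ is taken with the state fixed. Since $|\nabla u|\le u$ and $p$ is concave in $u$,
\begin{equation}\label{ex}
|e_x|\le t\delta_x\le1.
\end{equation}

For fixed labels, $\sigma$ is a polynomial in finitely many values $p_{t,S'}(x_i)$, so it is $C^1$. Given the other thresholds, the probability of revealing everything is either $0$ or $p_{t,S^{-x}}(x)$. Neither this alternative nor $S^{-x}$ depends on the position of $x$. Hence
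\begin{equation}\label{score}
\nabla_x\log w=s_x+\EE[e_x\,|\,S]\quad(x\in\eta),\qquad|\nabla_0\log w|\le1.
\end{equation}

Given $(x_0,\omega)$, the current centre of $x$ is independent of $\{x\in\eta\}$ and of $S^{+x}$. We have $\sum_c\nabla\theta(x-c)=0$, $|\nabla\theta|^2\le C\theta$ and $\pi_t(k)\le2\pi_t(k+1)$. Therefore
\begin{equation}\label{plus}
\EE\sum_{x\in\eta}(1+|s_x|^2)F(x,S^{+x})\le C\,\EE\sum_{x\in\eta}F(x,S),\qquad\EE\sum_{x\in\eta}s_x\cdot V(x,S^{+x})=0.
\end{equation}
The first relation holds for $F\ge0$, and the second whenever it converges absolutely.

Given a state $S$ and a point $y$, define a random state $S^y$ as follows. Draw a label $\ell$ for $y$ at time $t$, and explore from $u+t\eps J_\ell$ under $\mathbb P_{u,(\x,y)}$, where $u=u_{t,S}$. Add $y$ and the points found to $S$. Write $\EE_{S,y}$ for the expectation. The derivation of \eqref{law}, with one more point in \eqref{camp}, gives
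\begin{equation}\label{minus}
\EE\sum_{x\in\eta}F(x,S^{-x},S)=\EE\int\EE_{S,y}F(y,S,S^y)\,p(y)\lambda(y)\,dy,\qquad F\ge0,
\end{equation}
where $p$ and $\lambda$ belong to $S$.

The states $S^{+x}$, $S^y$ and $S_2$ all arise from $S$ by exploring the hidden particles from a larger profile. The branching property of the Yule process gives $\EE[\,|\ell_x(2)|\mid\ell_x(t)]\le C|\ell_x(t)|$. So Lemma \ref{growth} implies
\begin{equation}\label{size}
\EE\big[|S^{+x}|\bigm|S\big]\le C|S|,\qquad\EE_{S,y}|S^y|\le C|S|,\qquad\EE\big[|S_2|\bigm|\FF_t\big]\le C|S_t|.
\end{equation}

\subsection{The jumps of the exploration}

For nonnegative functions $\Phi_t$ of two states put
\[
\mathcal I_t(\Phi)=\EE\sum_{x\in\eta_t}\Big(\Phi_t(S_t,S_t^{+x})+\delta_x\,\Phi_t(S_t^{-x},S_t)\Big).
\]
Sums over $t$ run over the jump times of $S_t$ in $(1,2]$.

\begin{lemma}\label{russo}
We have $\int_1^2\mathcal I_t(\Phi)\,dt\le\EE\sum_t\Phi_t(S_{t-},S_t)$.
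\end{lemma}

\begin{proof}
Condition on $(x_0,\omega)$ and fix $x\in\omega$. The process $k_x$ is independent of the other marks and jumps at rate at least one. If it jumps while $x$ is revealed, the state passes from $S$ to $S^{+x}$. By the compensation formula, these jumps account for the first term.

Now condition on all marks except $\tau_x$. Let $\tilde S_t$ be the state obtained when $x$ is revealed from the start. Split $[1,2]$ into the finitely many intervals on which $S_t^{-x}$ and $\tilde S_t$ are constant. On each of them, the time at which $u_{t,S^{-x}}(x)$ reaches $\tau_x$ has density $\partial_tp_{t,S^{-x}}(x)$. At that time the state jumps from $S_t^{-x}$ to $\tilde S_t$. These jumps contribute
$\int_1^2\partial_tp_{t,S^{-x}}(x)\,\Phi_t(S_t^{-x},\tilde S_t)\,dt$.
This is the second term, because $\{x\in\eta_t\}$ has conditional probability $p_{t,S^{-x}}(x)$, and $S_t=\tilde S_t$ on it. Almost surely no two of the events counted occur at the same time, so we may sum over $x$.
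\end{proof}

For $N\ge1$ put $X(S)=1+|S|/N$ and $\zeta=1/X$. The weight $\zeta$ will make the energy finite. For $|S'|\le|S''|$ we take from now on
\[
\Phi_t(S',S'')=\big(m_t(S'')-m_t(S')\big)^2+m_t(S')^2\,\frac{X(S'')-X(S')}{X(S')^2}.
\]
Write $\zeta''m''-\zeta'm'=\zeta''(m''-m')-(\zeta'-\zeta'')m'$, and note that $(\zeta'-\zeta'')^2/\zeta''\le(X''-X')/X'^2$. This shows
\begin{equation}\label{diff}
\big((\zeta m)(S'')-(\zeta m)(S')\big)^2\le2\zeta(S'')\,\Phi_t(S',S'').
\end{equation}

\begin{lemma}\label{jumps}
We have $\limsup_{N\to\infty}\int_1^2\mathcal I_t(\Phi)\,dt\le\EE(h-M_1)^2$.
\end{lemma}

\begin{proof}
For a.e.\ fixed state $S$, the map $t\mapsto m_t(S)$ is continuous by dominated convergence. So $M_{t-}=m_t(S_{t-})$. By Lemma \ref{russo} and Fatou's lemma, it suffices to bound the corresponding sums along partitions $1=t_0<\dots<t_k=2$. First,
\[
\EE\sum_i(M_{t_{i+1}}-M_{t_i})^2=\EE(M_2-M_1)^2\le\EE(h-M_1)^2.
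\]
Second, let $X_t=X(S_t)$, $P_i=\max_{j\le i}M_{t_j}^2$ and $P_{-1}=0$. Summation by parts and \eqref{size} give
\begin{align*}
\EE\sum_iM_{t_i}^2\frac{X_{t_{i+1}}-X_{t_i}}{X_{t_i}^2}
&\le\EE\sum_j(P_j-P_{j-1})\frac{\EE[X_2-X_{t_j}\,|\,\FF_{t_j}]}{X_{t_j}^2}\\
&\le C\,\EE\Big[\sup_tM_t^2\,\min(1,|S_2|/N)\Big].
\end{align*}
By Doob's inequality and dominated convergence, this tends to zero as $N\to\infty$.
\end{proof}

\section{The energy estimate}\label{secenergy}

Fix $t$ and $N$. Functions written without an argument are evaluated at $S=S_t$. We write $|G|^2=|G_0|^2+\sum_{x\in\eta}|G_x|^2$, and likewise $|R|^2$.

\begin{lemma}\label{apriori}
The expectations $\EE[\zeta m^2\sum_{x\in\eta}(1+|s_x|^2)]$ and $\EE[\zeta|G|^2]$ are finite. Moreover, almost everywhere,
\begin{equation}\label{towerG}
G_x(S)=\EE[G_x(S^{+x})\,|\,S],\qquad G_{u,n+1}(\x,y)=\EE_{S,y}G_y(S^y)\quad(u=u_{t,S}).
\end{equation}
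\end{lemma}

\begin{proof}
By \eqref{size} and the Cauchy--Schwarz inequality, every $F$ satisfies
\begin{equation}\label{cs}
\zeta(S)\,\EE\big[|F(S^{+x})|\bigm|S\big]^2\le C\,\EE\big[(\zeta F^2)(S^{+x})\bigm|S\big].
\end{equation}
The same holds for $S^y$ and $\EE_{S,y}$. Take $F=m$. By Lemma \ref{tower}, \eqref{plus} and $\zeta|S|\le N$, the first expectation is at most $C\,\EE[\zeta m^2|\eta|]\le CN\,\EE h^2$.

For fixed labels, $w$ is $C^1$ and has compact support in $x_1,\dots,x_n$. In \eqref{weakeq} take $v=\chi(x_0)^2wm$, where $\chi\uparrow1$ are cutoff functions with $\|\nabla\chi\|_\infty\to0$. Young's inequality gives
\[
\int|G|^2w\rho\,d\x\le C\int\big(|\nabla\log w|^2m^2+|R|^2+|fm|\big)w\rho\,d\x.
\]
By Lemma \ref{screen}, $|R|^2+|fm|\le C|S|\,\nu_\x(h^2)$. Multiply by $\zeta$, which depends only on the labels, and sum as in \eqref{law}. By \eqref{ex}, \eqref{score} and the first bound, $\EE[\zeta|G|^2]\le CN\,\EE h^2$.

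Now \eqref{cs}, \eqref{plus} and \eqref{minus} give
\begin{equation}\label{intG}
\EE\sum_{x\in\eta}\zeta\,\EE\big[|G_x(S^{+x})|\bigm|S\big]^2+\EE\int\zeta\,\big(\EE_{S,y}|G_y(S^y)|\big)^2p\lambda\,dy\le C\,\EE[\zeta|G|^2]<\infty.
\end{equation}
The function $w$, the function $p$, and the probability of each new label are continuous in the positions. On the open set where they are positive, \eqref{intG} gives the local integrability required in Lemma \ref{tower}. Apply that lemma for each new label and average.
\end{proof}

\begin{lemma}\label{R}
We have $\EE|R|^2\le C\big(\EE(h-M_t)^2+\mathcal I_t(\Phi)\big)$.
\end{lemma}

\begin{proof}
Lemma \ref{screen} bounds $\EE|R_0|^2$ by the first term. For $i\ge1$, \eqref{palm} gives
\[
R_i=\int\nabla\phi(x_i-y)\big(m_u(\x,y)-m_u(\x)\big)q(y)\lambda(y)\,dy,\qquad u=u_{t,S}.
\]
By the Cauchy--Schwarz inequality, Lemma \ref{screen} and \eqref{J},
\[
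|R_i|^2\le C\int J(y-c_i)\big(m_u(\x,y)-m_u(\x)\big)^2q(y)\lambda(y)\,dy.
\]
We have $\sum_{i\ge1}J(\cdot-c_i)\,q\le uq/\eps\le\partial_tp/\eps$. By Lemma \ref{tower} and Jensen's inequality, the squared difference is at most $\EE_{S,y}(m(S^y)-m(S))^2$. So \eqref{minus} yields
\[
\EE\sum_{i\ge1}|R_i|^2\le C\,\EE\sum_{x\in\eta}\delta_x\big(m(S)-m(S^{-x})\big)^2\le C\,\mathcal I_t(\Phi).\qedhere
\]
\end{proof}

\begin{theorem}\label{liouville}
Let $h$ satisfy \eqref{h}. If $h$ is bounded or {\rm(L$^4$)} holds, then $h=0$.
\end{theorem}

\begin{proof}
Put $g=\zeta m$. In \eqref{weakeq} take $v=\chi(x_0)^2wg$, let $\chi\uparrow1$, and sum as in \eqref{law}. With \eqref{score} we get
\begin{equation}\label{energy}
2\,\EE[\zeta m^2]+\EE[\zeta\,G\cdot\nabla m]+\EE[g\,G_0\cdot\nabla\log\varpi]+\EE\sum_{x\in\eta}g\,(s_x+e_x)\cdot G_x-\EE[gf]=0.
\end{equation}
Lemma \ref{screen} gives $\int|\nabla p|\lambda\,dy\le C|S|$. Together with Lemma \ref{apriori}, \eqref{plus} and \eqref{intG}, this shows that all expectations here and below converge absolutely.

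By \eqref{towerG} and the second relation in \eqref{plus},
\[
\EE\sum_{x\in\eta}g\,s_x\cdot G_x=\EE\sum_{x\in\eta}\big(g(S)-g(S^{+x})\big)\,s_x\cdot G_x(S^{+x}).
\]
By \eqref{f}, \eqref{towerG} and \eqref{minus},
\[
\EE[gf]=\EE\sum_{x\in\eta}g(S^{-x})\,e_x\cdot G_x(S).
\]
Since $\nabla m=G-R$, equation \eqref{energy} becomes
\begin{align*}
2\,\EE[\zeta m^2]+\EE[\zeta|G|^2]={}&\EE[\zeta\,G\cdot R]-\EE[g\,G_0\cdot\nabla\log\varpi]\\
&+\EE\sum_{x\in\eta}\big(g(S^{+x})-g(S)\big)\,s_x\cdot G_x(S^{+x})\\
&-\EE\sum_{x\in\eta}\big(g(S)-g(S^{-x})\big)\,e_x\cdot G_x(S).
\end{align*}
The first term on the right is at most $\frac14\EE[\zeta|G|^2]+\EE|R|^2$. The second is at most $\frac14\EE[\zeta|G|^2]+\EE[\zeta m^2]$. For the third use \eqref{diff} and \eqref{plus}. For the fourth use \eqref{diff} and $|e_x|^2\le2\delta_x$. Each of these two is at most $\frac14\EE[\zeta|G|^2]+C\,\mathcal I_t(\Phi)$. The energy is finite and cancels. By Lemma \ref{R},
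\[
\EE[\zeta M_t^2]\le C\big(\EE(h-M_t)^2+\mathcal I_t(\Phi)\big),
\]
with $C$ independent of $t$, $N$ and $\alpha$. Integrate over $t\in[1,2]$ and let $N\to\infty$. Lemma \ref{jumps} and the martingale property give $\EE M_1^2\le C\,\EE(h-M_1)^2$. Hence
\[
\EE h^2\le(C+1)\,\EE(h-M_1)^2.
\]
The set $\eta_1$ contains all particles in $\Lambda_\alpha=\{\eps\alpha J\ge1\}$, and $\Lambda_\alpha\uparrow\R^d$ as $\alpha\to\infty$. By martingale convergence,
\[
\EE(h-M_1)^2\le\EE\big(h-\EE[h\,|\,x_0,\omega\cap\Lambda_\alpha]\big)^2\longrightarrow0.\qedhere
\]
\end{proof}

\section{Uniqueness for infinite interacting particle systems}

\subsection{The generators}

\begin{theorem}\label{main}
Let $d\ge1$ and $0<z<\infty$, and let $\phi$ satisfy {\rm(SS)}, {\rm(I)}, {\rm(LR)} and {\rm(SL$^2$)}. Let $(\mathcal L,\mathcal C,\mathfrak m)$ be one of
\[
\begin{aligned}
&(\Lcoup,\DD,d\xi\otimes\mu)\ \text{ or }\ (\Lenv,\FC,\mu),&&\mu\in\Gibp,\\
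&(\Lad,\FC,\mu),&&\mu\in\GG(ze^{-\phi}),\\
&(\Lgsd,\FC,\mu),&&\mu\in\GG(z).
\end{aligned}
\]
Let $(T_t)_{t\ge0}$ be the semigroup of the Friedrichs extension of $(\mathcal L,\mathcal C)$ in $L^2(\mathfrak m)$.
\begin{enumerate}
\item[(i)] $\mathcal C$ is a core for the generator of $(T_t)$ in $L^1(\mathfrak m)$. The semigroup is conservative, and it is the only symmetric sub-Markovian $C_0$-semigroup whose generator extends $(\mathcal L,\mathcal C)$.
\item[(ii)] If {\rm(L$^4$)} holds, then $(\mathcal L,\mathcal C)$ is essentially self-adjoint in $L^2(\mathfrak m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ annihilate $(2-\mathcal L)\mathcal C$, with $h\in L^\infty(\mathfrak m)$ in case (i) and $h\in L^2(\mathfrak m)$ in case (ii). We claim that $h=0$. For $\Lcoup$ this is Theorem \ref{liouville}.

For $\Lenv$, regard $h$ as a function of $(\xi,\gamma)$; it belongs to $L^2(\varpi\hat\mu)$. Every term of $\Lcoup(f\otimes F)-f\otimes\Lenv F$ contains a derivative of $f$, whose integral over $\xi$ vanishes. So $h$ satisfies \eqref{h}, and Theorem \ref{liouville} applies.

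For $\Lad$, freeze $x_0$ at the origin. For $\Lgsd$, delete it. Lemma \ref{test} and Sections \ref{seccond}--\ref{secenergy} then apply with $\varpi$, $G_0$, $R_0$ and all derivatives and integrals in $x_0$ omitted. Formula \eqref{ibp} was used only to differentiate in $x_0$, and is no longer needed.

Thus $(2-\mathcal L)\mathcal C$ is dense in $L^1(\mathfrak m)$, and under (L$^4$) also in $L^2(\mathfrak m)$. The latter proves (ii).

Let $(T_t')$ be any semigroup as in (i). For $F\in\mathcal C$ we have $F,\mathcal LF\in L^1\cap L^2$ and $T_t'F-F=\int_0^tT_s'\mathcal LF\,ds$. So the $L^1$-generator of $(T'_t)$ extends $(\mathcal L,\mathcal C)$. By the density of the range, it equals the closure of $(\mathcal L,\mathcal C)$. Hence $\mathcal C$ is a core and $T_t'=T_t$. Finally, $\int\mathcal LF\,d\mathfrak m=0$ on this core, so $\int T_tF\,d\mathfrak m=\int F\,d\mathfrak m$ for all $F\in L^1$. This means $T_t1=1$.
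\end{proof}

\subsection{The martingale problem}

\begin{corollary}\label{mp}
In the setting of Theorem \ref{main}, let $(\mathbf X_t)_{t\ge0}$ be progressively measurable for a filtration $(\mathbf F_t)$. Suppose that $F(\mathbf X_t)-\int_0^t\mathcal LF(\mathbf X_s)\,ds$ is a martingale for every $F\in\mathcal C$. Suppose also that the laws of $\mathbf X_t$ have $\mathfrak m$-densities that are bounded in $L^\infty(\mathfrak m)$ on bounded time intervals. Under {\rm(L$^4$)}, boundedness in $L^2(\mathfrak m)$ suffices. Then
\[
\EE[F(\mathbf X_t)\,|\,\mathbf F_s]=T_{t-s}F(\mathbf X_s),\qquad s\le t,\quad F\in L^1\cap L^2(\mathfrak m).
\]
In particular, the initial law determines all finite-dimensional distributions. When the hypotheses of \cite{FG11} also hold, these are the distributions of the diffusions constructed there.
\end{corollary}

\begin{proof}
Let $r=1$ in the first case and $r=2$ in the second. For bounded $\mathbf F_s$-measurable $Z$, the functionals $\Lambda_v(F)=\EE[ZF(\mathbf X_v)]$, $s\le v\le t$, are uniformly bounded on $L^r(\mathfrak m)$. The identity $\Lambda_v(F)-\Lambda_s(F)=\int_s^v\Lambda_{v'}(\mathcal LF)\,dv'$ holds on $\mathcal C$. By Theorem \ref{main} it extends to the domain of the $L^r$-generator. For $F$ in that domain, $v\mapsto\Lambda_v(T_{t-v}F)$ therefore has derivative zero. The assertion follows by density.
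\end{proof}

\subsection{Optimality of the exponent}

\begin{proposition}\label{sharp}
Let $d\ge1$ and $2\le q<4$. There is a nonnegative potential of finite range that satisfies {\rm(SS)}, {\rm(I)}, {\rm(LR)}, {\rm(SL$^2$)} and $\nabla\phi\in L^q(e^{-\phi}dx)$, and for which $(\Lenv,\FC)$ is not essentially self-adjoint for any $z$ and any $\mu\in\Gibp$.
\end{proposition}

\begin{proof}
Choose $\varkappa\in(q-1,3)$ and let $O=\{\frac12<|x|<\frac32\}$. Take $\phi\ge0$ radial, smooth off the unit sphere, positive at the origin and zero for $|x|\ge2$, with $e^{-\phi(x)}=\big||x|-1\big|^\varkappa$ a.e.\ on $O$. It satisfies the stated conditions. Consider $\A=\Delta-\nabla\phi\cdot\nabla$ on $C_0^\infty(O)$ in $L^2(O,e^{-\phi}dx)$. We lift the failure of essential self-adjointness from $\A$ to $\Lenv$, working in relative coordinates.

Let $\chi:\R^d\to[0,1]$ be smooth, equal to $0$ for $|x|\le10$ and to $1$ for $|x|\ge11$. For $y\in O$ put
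\[
\Pi(y,\gamma)=\prod_{y'\in\gamma}\chi(y'-y/2),\qquad\Pi'=(2\Delta_y+\Lgsd)\Pi.
\]
For $s\in L^2(O,e^{-\phi}dx)$ let $H_s=\sum_{y\in\gamma\cap O}s(y)\Pi(y,\gamma\setminus y)$, and define $H_s'$ in the same way with $\Pi'$. At most one summand is nonzero, and then $y$ and the origin interact with no other particle. By \eqref{gnz} and \eqref{mom}, $s\mapsto H_s$ and $s\mapsto H_s'$ are bounded maps into $L^2(\mu)$.

For $s\in C_0^\infty(O)$, the proof of Lemma \ref{test} shows that $H_s$ is in the domain of the closure of $\Lenv$. The generator of an isolated pair is $2\A$ in the relative coordinate plus $\frac12\Delta$ in the centre of mass. Hence $\Lenv H_s=2H_{\A s}+H_s'$. For $F\in\FC$, the function $PF(y)=\int F(\gamma\cup y)\Pi(y,\gamma)\,d\mu$ is smooth. Symmetry and \eqref{gnz} give
\[
(H_s,\Lenv F)-(H_s',F)=2z\int s\,(\A PF)\,e^{-\phi}dy.
\]
By continuity this holds for all $s\in L^2(O,e^{-\phi}dx)$ with compact support in $O$. If such an $s$ is in $D(\A^*)$, it follows that $\Lenv^*H_s=2H_{\A^*s}+H_s'$. For two such functions the terms with $H'$ cancel, and
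\begin{equation}\label{green}
(\Lenv^*H_{s_1},H_{s_2})-(H_{s_1},\Lenv^*H_{s_2})=2z\int(s_2\A^*s_1-s_1\A^*s_2)\,\kappa\,e^{-\phi}dy.
\end{equation}
Here $\kappa(y)=\int\Pi(y,\cdot)^2d\mu$ is smooth and positive. The left side vanishes for all $s_1,s_2\in C_0^\infty(O)$, which forces $\nabla\kappa=0$ on $O$.

Now take radial $s_1,s_2$, compactly supported in $O$ and smooth off the unit sphere. Near $r=|y|=1$, on both sides, let $s_1=1_{\{r>1\}}$ and $s_2'(r)=r^{1-d}e^{\phi}$. Then $|s_2|\le C|r-1|^{1-\varkappa}$, which is square integrable for $e^{-\phi}dx$ because $\varkappa<3$. For both functions, $e^{-\phi}s_i\to0$ at $r=1$, and $r^{d-1}e^{-\phi}s_i'$ equals the same constant on the two sides. Hence both belong to $D(\A^*)$. By Green's formula, the right side of \eqref{green} equals $2z\int_{|y|=1}\kappa>0$. So $\Lenv^*$ is not symmetric.
\end{proof}

\end{document}
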